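\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{propn}{\sc Proposition}[section]
\newtheorem{thm}[propn]{\sc Theorem}
\newtheorem{lemma}[propn]{\sc Lemma}
\newtheorem{cor}[propn]{\sc Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{\sc Remark}
\newtheorem*{rems}{\sc Remarks}

\newcommand{\Al}{\mathsf{A}}
\newcommand{\uAl}{\Al^{\mathrm{u}}}
\newcommand{\vN}{\mathsf{M}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\wh}{\widehat}
\newcommand{\khat}{{\wh{\noise}}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Exps}{\mathcal{E}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\msgp}{\mathcal{P}}
\newcommand{\Lx}{\mathcal{L}}
\newcommand{\Dx}{\mathcal{D}}
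\newcommand{\Xx}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\aot}{\mathbin{\underline{\ot}}}
\newcommand{\vot}{\mathbin{\overline{\ot}}}
\newcommand{\otm}{\ot_{\Mat}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cbnorm}[1]{\lVert #1 \rVert_{\mathrm{cb}}}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\cpqc}{\mathfrak{cpqc}}
\newcommand{\cpc}{\mathfrak{cpc}}
\newcommand{\cpu}{\mathfrak{cpu}}
\newcommand{\EQ}[1]{\mathit{El}\text{-}\mathrm{QSC}_{\mathrm{#1}}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}

\title[Generators of completely positive QS cocycles]
{Generators of completely positive \\ quantum stochastic cocycles: \\ a short proof}
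\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81S25, 46L53; Secondary 46L57, 47D06}

\keywords{Quantum stochastic cocycle, completely positive, quasicontractive,
generator, Christensen--Evans theorem, $C^*$-convexity}


\begin{abstract}
Lindsay and Wills have determined the stochastic generators of the
completely positive quasicontractive elementary quantum stochastic
cocycles on a $C^*$-algebra. We give a short proof of their theorem,
for unital and nonunital algebras and arbitrary noise dimension space.
The generator is obtained as a limit of difference quotients of the
cocycle, each of which already has the required form. This rests on
the fact that a completely positive contraction near the identity map
has a Kraus operator near $1$ in the bicommutant, which we prove by
minimising over a $C^*$-convex set. No use is made of global
semigroups, bases or the quantum It\^o formula. The Christensen--Evans
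theorem is not used either; it is recovered as the case of zero noise.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By a theorem of Christensen and Evans (\cite{ChE}), extending
\cite{GKS} and~\cite{Lin}, the generator of a norm-continuous
completely positive semigroup on a $C^*$-algebra $\Al$ has the form
$a \mapsto \chi(a) + ra + ar^*$, with $\chi$ completely positive and
$r \in \Al''$. The subject of this paper is its quantum stochastic
(QS) extension, Theorem~6.4 of~\cite{LW4}. For unital $\Al$ this says
that the completely positive elementary QS cocycles with
$\norm{k_t} \les e^{\beta t}$ are exactly those having a stochastic
generator of the form
\[
\phi(a) = \chi(a) + R a E^{\wh{0}} + E_{\wh{0}} a R^* - a \ot \De,
\quad \text{with $\chi$ completely positive and } \phi(1) \les \beta \De^\perp,
\]
and that the column $R$ may be chosen with entries in $\Al''$. The
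full statement, which includes nonunital algebras, is
Theorem~\ref{main} below.

The theorem completed work in~\cite{LiP}, \cite{LW1} and~\cite{LW2};
see also~\cite{Bel}. Its proof by Lindsay and Wills, like that of its
forerunners, takes the Christensen--Evans theorem as an input. They
extend that theorem to Schur-action semigroups on matrix spaces,
compute the affine map taking a stochastic generator to the generator
of a global semigroup, invert this map on finite subsets of a basis of
the noise space, and appeal to a reconstruction theorem
from~\cite{LW3}. The Christensen--Evans theorem depends in turn on an
innerness theorem for derivations, expounded in~\cite{Ska}.

The proof given here replaces all of this by three short steps, which
use only the textbook facts listed below. First, a completely positive
contraction within cb-distance $\kappa$ of the identity map dominates
a map $a \mapsto cac^*$ with $c \in \Al''$ and
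$\norm{c-1} \les \kappa$ (Corollary~\ref{Kraus}). Secondly, on
compressing $t^{-1}(k_t(a) - a \ot I)$ to the vacuum and the constant
one-particle vectors, the first step gives the displayed form for each
$t>0$, with bounds independent of $t$; the generator is a weak limit
of these maps (Proposition~\ref{necessity}). Thirdly, the converse
follows from Euler's formula and one differentiation
(Proposition~\ref{sufficiency}).

Several of the ideas have earlier sources. Averaging over unitaries is
used in~\cite{Lin}, and minimal compact convex sets are used to
implement derivations in~\cite{JoR}. We average instead with
$C^*$-convex combinations (\cite{LoP}), whose weakly closed hulls in
von Neumann algebras were studied by Magajna (\cite{Mag}). The link
between central vectors and the Christensen--Evans form is developed
in~\cite{BBLS}. The closest antecedent of our first step is the
rigidity theorem of Bhat and Sumesh (\cite{BhS}), which finds a
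central vector for a completely positive map near the identity in
Bures distance. That distance is controlled by the cb-norm when the
range algebra is injective (\cite{KSW}), and Mukherjee has used it to
give an alternative proof of the semigroup theorem (\cite{Muk}). The
compression in the second step is the one familiar from quantum random
walk approximation (\cite{AtP}, \cite{Blt}). The third step is a
streamlining of known arguments: entrywise positivity of associated
semigroups comes from~\cite{AcK} and~\cite{BBLS}, Euler's formula is
applied to such semigroups in~\cite{BGL}, and the contractivity
criterion is that of~\cite{LW1}. What this paper contributes is the
minimisation argument for Proposition~\ref{central}, and the
observation that its linear estimate produces the whole stochastic
generator at once, through identity~\eqref{key}.

Section~\ref{sec: Kraus} contains the first step.
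Section~\ref{sec: cocycles} recalls the definitions, and
Sections~\ref{sec: necessity} and~\ref{sec: sufficiency} contain the
other two steps. In Section~\ref{sec: main} the theorem is deduced by
rescaling and unitisation. We then show that it suffices for the
expectation semigroup to be norm continuous, and that
quasicontractivity cannot be omitted.

\subsection*{Notation}

Throughout, $\Al$ is a $C^*$-algebra acting nondegenerately on a
Hilbert space $\init$, $\vN := \Al''$ and $\uAl := \Al + \Comp I_\init$.
Inner products are linear on the right, and the weak topology on
operators means the weak operator topology. For a vector $\xi$ in a
Hilbert space $\Hil$, put $E_\xi := I_\init \ot \ket{\xi}$ and
$E^\xi := (E_\xi)^*$, and let
\begin{align*}
\Al \otm B(\Hil) &:= \{ T \in B(\init \ot \Hil):
E^\xi T E_\eta \in \Al \text{ for all } \xi, \eta \in \Hil \}, \\
\vN \vot \ket{\Hil} &:= \{ T \in B(\init; \init \ot \Hil):
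E^\xi T \in \vN \text{ for all } \xi \in \Hil \}.
\end{align*}
Membership may be tested on a total set of vectors, and the second
space is weakly closed. An operator on $\Hil$ and its ampliation to
$\init \ot \Hil$ share the same symbol. We write CP for completely
positive.

\subsection*{Standard facts}

The following are used freely (see~\cite{Pau}, \cite{BrO}, \cite{Tak}
and~\cite{Dav}).
\begin{itemize}
\item
(Stinespring) A CP contraction $\theta: \Al \to B(\Hil)$ equals
$V^* \pi(\cdot) V$ for a contraction $V$ and a representation $\pi$,
which is unital if $\Al$ is. Hence
$\theta(a)^* \theta(a) \les \theta(a^*a)$. Any CP map $\theta$ has
$\cbnorm{\theta} = \norm{\theta}$, and this is $\norm{\theta(1)}$ if
$\Al$ is unital.
\item
(Arveson) If $\Al$ is unital, a CP map $\Al \to B(\Hil)$ has a CP
extension to $B(\init)$.
\item
If $\Al$ is nonunital, the unital linear extension to $\uAl$ of a CP
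contraction $\Al \to B(\Hil)$ is CP.
\item
(Kaplansky) The unit ball of $\Mat_n(\Al)$ is strongly dense in that
of $\Mat_n(\vN)$.
\item
In a unital Banach algebra, a one-parameter semigroup which is
continuous at $0$ has the form $(e^{tL})_{t \ges 0}$, and (Euler)
$(1 + L/m + O(m^{-2}))^m \to e^{L}$.
\end{itemize}

\section{Central vectors and Kraus operators}
\label{sec: Kraus}

In this section $\Al$ is unital. We find an intertwiner by minimising
$x^*x$, in the operator order, over a set of averages. The first lemma
provides the minimum.

\begin{lemma}
\label{greatest}
Let $\Dx$ be a nonempty weakly compact subset of $\vN_+$ such that
\begin{itemize}
\item[(1)]
if $d \in \Dx$, $d' \in \vN$ and $0 \les d' \les d$, then $d' \in \Dx$;
\item[(2)]
$\sum a_i^* d_i a_i \in \Dx$ for all finite families $d_i \in \Dx$ and
$a_i \in \Al$ with $\sum a_i^* a_i \les 1$.
\end{itemize}
Then $\Dx$ has a greatest element, and this is central in $\vN$.
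\end{lemma}

\begin{proof}
By Kaplansky's theorem, a finite contractive column over $\vN$ is a
strong limit of contractive columns over $\Al$. As $\Dx$ is weakly
closed, (2) therefore holds with $a_i \in \vN$, and then also for
infinite families. The maximum of two central elements $z_1$ and $z_2$
of $\Dx$ is $e z_1 e + e^\perp z_2 e^\perp$ for a central projection
$e$, and so lies in $\Dx$. The central elements of $\Dx$ thus form a
bounded increasing net, whose limit $z$ is the greatest of them.

Suppose that some $d \in \Dx$ fails to satisfy $d \les z$. Then
$pdp \ges (z + \delta) p$ for some $\delta > 0$ and some nonzero
spectral projection $p$ of $d - z$. Take a maximal family $(b_i)$ of
nonzero partial isometries in $p\vN$ with mutually orthogonal initial
projections, and put $q := \sum b_i^* b_i$. Maximality and polar
decomposition give $p \vN q^\perp = \{0\}$, so $q$ is the projection
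onto the closed span of $\vN p \init$. In particular $q$ is central
and nonzero. Now
\[
z + \delta q \les \sum b_i^* d b_i + q^\perp z q^\perp \in \Dx,
\]
so $z + \delta q \in \Dx$ by~(1). This contradicts the choice of $z$.
\end{proof}

\begin{propn}
\label{central}
Let $(\pi, \Kil)$ be a unital representation of $\Al$, and let
$v \in B(\init; \Kil)$ be a contraction with
$v^* \pi(\Al) v \subset \vN$. Let $\Xx$ be the weak closure of the set
of finite sums
\begin{equation}
\label{average}
\sum \pi(a_i)^* v a_i, \quad \text{where } a_i \in \Al
\text{ and } \sum a_i^* a_i = 1.
\end{equation}
Then $\Xx$ contains a contraction $w$ such that $\pi(a) w = w a$ for
all $a \in \Al$.
\end{propn}

\begin{proof}
Let $x_1, \ldots, x_n \in \Xx$, and let $a_1, \ldots, a_n \in \Al$
satisfy $\sum a_i^* a_i = 1$. Then
\begin{equation}
\label{convex}
x := \sum \pi(a_i)^* x_i a_i \in \Xx
\quad \text{and} \quad
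x^* x \les \sum a_i^* x_i^* x_i a_i .
\end{equation}
The first assertion is clear when the $x_i$ have the
form~\eqref{average}, and passes to weak limits. The second holds
because the row $[\pi(a_1)^* \cdots \pi(a_n)^*]$ is a contraction.
Thus $\Xx$ is a weakly compact convex set of contractions. Moreover
$x^* y \in \vN$ for all $x, y \in \Xx$: this holds by hypothesis for
sums of the form~\eqref{average}, and we may take weak limits in one
variable at a time. Put
\[
\Dx := \{ d \in \vN_+ : x^* x + d \les 1 \text{ for some } x \in \Xx \}.
\]
The pairs $(x,d)$ occurring here form a weakly compact set, since each
function $x \mapsto \norm{x \xi}^2$ is weakly lower semicontinuous. So
$\Dx$ is weakly compact; it contains $0$ and satisfies condition~(1)
of Lemma~\ref{greatest}. Condition~(2) follows from~\eqref{convex},
after adjoining the term with $a_0 = (1 - \sum a_i^* a_i)^{1/2}$,
$x_0 = v$ and $d_0 = 0$.

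Let $z$ be the greatest element of $\Dx$, and choose $w \in \Xx$ with
$w^* w \les 1 - z$. Every $x \in \Xx$ satisfies $x^* x \ges 1 - z$,
because $1 - x^* x \in \Dx$. For a unitary $u \in \Al$, the operator
$w' := \pi(u)^* w u$ lies in $\Xx$, and $w'^* w' \les 1 - z$ as $z$ is
central. With $m := \frac12 (w + w') \in \Xx$, the parallelogram law
gives
\[
\tfrac14 (w - w')^* (w - w') = \tfrac12 (w^* w + w'^* w') - m^* m \les 0 .
\]
Hence $\pi(u) w = w u$. Since the unitaries span $\Al$, this proves
the result.
\end{proof}

\begin{cor}
\label{Kraus}
Let $\theta: \Al \to \Al \otm B(\Hil)$ be a CP contraction, let
$\Om \in \Hil$ be a unit vector, and put
$P := E^\Om \theta(\cdot) E_\Om$. Then there is a contraction
$C \in \vN \vot \ket{\Hil}$ such that
\[
a \mapsto \theta(a) - C a C^* \text{ is CP}
\quad \text{and} \quad
\norm{E^\Om C - 1} \les \cbnorm{P - \id_\Al}.
\]
\end{cor}

\begin{proof}
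Let $\theta = V^* \pi(\cdot) V$ be a Stinespring decomposition. Apply
Proposition~\ref{central} to $v := V E_\Om$, and put $C := V^* w$. If
$x$ is a sum of the form~\eqref{average} then
\[
V^* x = \sum \theta(a_i^*) E_\Om a_i \in \vN \vot \ket{\Hil}
\quad \text{and} \quad
E^\Om V^* x - 1 = \sum (P - \id_\Al)(a_i^*) \, a_i .
\]
The last sum is the product of a row of norm at most
$\cbnorm{P - \id_\Al}$ and a column of norm one. Taking weak limits
shows that $C \in \vN \vot \ket{\Hil}$ and gives the estimate.
Finally, $I - w w^*$ is positive and commutes with $\pi(\Al)$, so
$\theta(a) - C a C^* = V^* (I - w w^*) \pi(a) V$ defines a CP map.
\end{proof}

\section{QS cocycles and their generators}
\label{sec: cocycles}

This section only fixes definitions; for background see~\cite{L}. Let
$\noise$ be any Hilbert space and put $\khat := \Comp \oplus \noise$.
Write $\wh{x} := (1, x)$ for $x \in \noise$, and $\De$ for the
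projection of $\khat$ onto $\noise$. The vectors $\wh{x}$ are total in
$\khat$. Let $\Fock$ be the symmetric Fock space over
$L^2(\Real_+; \noise)$, with exponential vectors
$\ep(f) := ((n!)^{-1/2} f^{\ot n})_{n \ges 0}$ and vacuum
$\Om := \ep(0)$. As $f$ runs through the set $\Step$ of compactly
supported right-continuous step functions, the vectors $\ep(f)$ are
linearly independent and span a dense subspace $\Exps$. For an
interval $J$, $f_J$ is the product of $f$ with the indicator function
of $J$; here $f$ may be a constant $x \in \noise$.

A \emph{QS process} $k$ on $\Al$ assigns to $t \ges 0$ and $a \in \Al$
an operator $k_t(a)$ in $\init \ot \Fock$, defined on the algebraic
tensor product $\init \aot \Exps$. It is required to be linear in $a$,
weakly measurable in $t$ and adapted, with $k_t(a) E_{\ep(g)}$ bounded
and $E^\xi k_t(a) E_{\ep(g)} \in \Al$ for $\xi \in \Fock$ and
$g \in \Step$. Adaptedness says that
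\begin{equation}
\label{adapted}
E^{\ep(f)} k_t(a) E_{\ep(g)}
= \ip{\ep(f_{[t,\infty[})}{\ep(g_{[t,\infty[})} \, k^{f,g}_t(a),
\quad \text{where }
k^{f,g}_t := E^{\ep(f_{[0,t[})} k_t(\cdot) E_{\ep(g_{[0,t[})}.
\end{equation}
The process is a \emph{QS cocycle} if $k^{f,g}_0 = \id_\Al$ and
$k^{f,g}_{r+t} = k^{f,g}_r \circ k_t^{f(r + \cdot), g(r + \cdot)}$.
Equivalently, the maps $\msgp^{x,y}_t := k^{x,y}_t$ form a semigroup
for each $x, y \in \noise$, and
\begin{equation}
\label{decomp}
k^{f,g}_t = \msgp^{f(t_0), g(t_0)}_{t_1 - t_0} \circ \cdots \circ
\msgp^{f(t_{m-1}), g(t_{m-1})}_{t_m - t_{m-1}}
\end{equation}
whenever $0 = t_0 < \cdots < t_m = t$ and $f$ and $g$ are constant on
each $[t_{j-1}, t_j[$. These \emph{associated semigroups} determine
$k$; the \emph{expectation semigroup} is $\msgp^{0,0}$. The cocycle is
\emph{elementary} if all its associated semigroups are cb-norm
continuous. (Exponential vectors are normalised in~\cite{LW4}, which
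merely multiplies $\msgp^{x,y}_t$ by
$e^{-t(\norm{x}^2 + \norm{y}^2)/2}$.)

A cocycle is called CP if each $k_t(a)$ is bounded and, on taking
closures, each $k_t: \Al \to \Al \otm B(\Fock)$ is CP. For
$\beta \in \Real$, let $\EQ{cpqc}^\beta(\Al, \noise)$ be the set of CP
elementary cocycles with $\norm{k_t} \les e^{\beta t}$ for all $t$.
The union over $\beta$ is the \emph{quasicontractive} class
$\EQ{cpqc}(\Al, \noise)$. We write $\EQ{cpc}(\Al, \noise)$ for the
contractive class, where $\beta = 0$, and $\EQ{cpu}(\Al, \noise)$ for
the unital one.

For $\phi \in CB(\Al; \Al \otm B(\khat))$ and $x, y \in \noise$, put
\begin{equation}
\label{phixy}
\phi^{x,y} := E^{\wh{x}} \phi(\cdot) E_{\wh{y}} + \ip{x}{y} \id .
\end{equation}
The cocycle $k^\phi$ with \emph{stochastic generator} $\phi$ is the
elementary cocycle whose associated semigroups are
$(\exp t \phi^{x,y})_{t \ges 0}$. It is the solution of the QS
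differential equation $\rd k_t = k_t \cdot \rd \Lambda_\phi(t)$,
$k_0(a) = a \ot I$ (\cite{L}), but we need only its description by
semigroups. The map $\phi \mapsto k^\phi$ is injective, by the
totality of the vectors $\wh{x}$.

For $R \in B(\init; \init \ot \khat)$, define
\[
\psi_R(T) := R T E^{\wh{0}} + E_{\wh{0}} T R^* - T \ot \De,
\qquad T \in B(\init).
\]
If $\Al$ is unital, $\cpqc_\beta(\Al, \noise)$ denotes the set of maps
$\phi \in CB(\Al; \Al \otm B(\khat))$ such that
\[
\phi - \psi_R \text{ is CP on $\Al$ for some } R,
\quad \text{and} \quad \phi(1) \les \beta \De^\perp,
\]
and $\cpu(\Al, \noise)$ is defined in the same way with $\phi(1) = 0$.
If $\Al$ is nonunital, $\cpqc_\beta(\Al, \noise)$ denotes the set of
maps $\phi \in CB(\Al; \Al \otm B(\khat))$ whose extension
$\phi_\beta: a + \lambda 1 \mapsto \phi(a) + \beta \lambda \De^\perp$
belongs to $\cpqc_\beta(\uAl, \noise)$. In both cases
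$\cpc := \cpqc_0$ and $\cpqc := \bigcup_\beta \cpqc_\beta$.

\section{From completely positive cocycle to generator}
\label{sec: necessity}

In this section the existence of the stochastic generator, its
complete boundedness and its structure are obtained from a single
limit.

\begin{propn}
\label{necessity}
Let $\Al$ be unital and let $k \in \EQ{cpc}(\Al, \noise)$. Then
$k = k^\phi$ for a map $\phi \in \cpc(\Al, \noise)$ such that
$\phi - \psi_R$ is CP for some $R \in \vN \vot \ket{\khat}$. If $k$ is
unital then $\phi(1) = 0$.
\end{propn}

\begin{proof}
Let $\Lx^{x,y} \in CB(\Al)$ be the generator of $\msgp^{x,y}$, and put
$\msgp := \msgp^{0,0}$ and $\gamma := \cbnorm{\Lx^{0,0}}$. As $\msgp$
is completely contractive, $\cbnorm{\msgp_t - \id} \les \gamma t$. For
$t > 0$, let $C_t \in \vN \vot \ket{\Fock}$ be the contraction given
by Corollary~\ref{Kraus} for $\theta = k_t$. Since
$(C_t - E_\Om)^* (C_t - E_\Om) \les 2 - E^\Om C_t - C_t^* E_\Om$, we
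have
\begin{equation}
\label{estimates}
\norm{E^\Om (C_t - E_\Om)} \les \gamma t
\quad \text{and} \quad
\norm{C_t - E_\Om} \les \sqrt{2 \gamma t}.
\end{equation}

Define $J_t: \khat \to \Fock$ by
$J_t(\lambda, x) := (\lambda, x_{[0,t[}, 0, 0, \ldots)$, and form the
difference quotients
\[
\phi_t(a) := t^{-1} J_t^* \big( k_t(a) - a \ot I \big) J_t
\quad \text{and} \quad
R_t := t^{-1} J_t^* (C_t - E_\Om) \in \vN \vot \ket{\khat}.
\]
Since $J_t \wh{0} = \Om$ and $\norm{J_t \De} \les \sqrt{t}$, the
estimates~\eqref{estimates} give
\[
\norm{R_t} \les \norm{E^{\wh{0}} R_t} + \norm{\De R_t}
\les \rho := \gamma + \sqrt{2 \gamma}.
\]
From $J_t^* (a \ot I) J_t = E_{\wh{0}} a E^{\wh{0}} + t \, a \ot \De$
and $J_t^* C_t = E_{\wh{0}} + t R_t$ we obtain the identity
\begin{equation}
\label{key}
\chi_t(a) := \phi_t(a) - \psi_{R_t}(a)
= t^{-1} J_t^* \big( k_t(a) - C_t a C_t^* \big) J_t + t R_t a R_t^* .
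\end{equation}
Thus $\chi_t$ is CP. Also $\phi_t(1) \les 0$, so
$0 \les \chi_t(1) \les - \psi_{R_t}(1)$ and therefore
$\norm{\chi_t} \les 1 + 2\rho$.

Fix an ultrafilter on $]0, \infty[$ which converges to $0$. By these
bounds, $R_t$ and each $\chi_t(a)$ have weak limits $R$ and $\chi(a)$
along it. Then $R \in \vN \vot \ket{\khat}$, the map $\chi$ is CP, and
$\phi_t$ converges pointwise weakly to the completely bounded map
$\phi := \chi + \psi_R$ on $\Al$. In particular $\phi(1) \les 0$, with
equality if $k$ is unital.

It remains to identify $\phi$. Fix $a \in \Al$ and $x, y \in \noise$,
and put $T_t := k_t(a) - a \ot I$, so that
$\norm{T_t} \les 2 \norm{a}$. By the Schwarz inequality,
\[
(T_t E_\Om)^* (T_t E_\Om)
\les \msgp_t(a^* a) - \msgp_t(a)^* a - a^* \msgp_t(a) + a^* a .
\]
Hence $\norm{T_t E_\Om} \to 0$ as $t \to 0$; replacing $a$ by $a^*$
gives $\norm{E^\Om T_t} \to 0$. The vectors $\ep(x_{[0,t[})$ and
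$J_t \wh{x}$ both tend to $\Om$, and their difference $r_t(x)$ has
norm $O(t)$. Therefore, in norm,
\begin{align*}
\msgp^{x,y}_t(a) - e^{t \ip{x}{y}} a - t E^{\wh{x}} \phi_t(a) E_{\wh{y}}
&= E^{\ep(x_{[0,t[})} T_t E_{\ep(y_{[0,t[})}
 - E^{J_t \wh{x}} T_t E_{J_t \wh{y}} \\
&= E^{r_t(x)} T_t E_{\ep(y_{[0,t[})} + E^{J_t \wh{x}} T_t E_{r_t(y)}
= o(t).
\end{align*}
Dividing by $t$ and passing to the limit yields
\[
E^{\wh{x}} \phi(a) E_{\wh{y}} = \Lx^{x,y}(a) - \ip{x}{y} a \in \Al .
\]
So $\phi$ takes values in $\Al \otm B(\khat)$ and
$\phi^{x,y} = \Lx^{x,y}$ for all $x$ and $y$. That is, $k = k^\phi$.
\end{proof}

\section{From generator to completely positive cocycle}
\label{sec: sufficiency}

For the converse we prove positivity in the sense of forms first, and
deduce boundedness from it.

\begin{propn}
\label{sufficiency}
Let $\Al$ be unital and let $\phi \in \cpc(\Al, \noise)$. Then
$k := k^\phi$ is CP and contractive. It is unital if $\phi(1) = 0$.
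\end{propn}

\begin{proof}
Write $\phi = \chi + \psi_R$ with $\chi$ CP, and extend $\chi$ to a CP
map on $B(\init)$. This extends $\phi$, and so each $\phi^{x,y}$, to
$B(\init)$. For $s > 0$ define a CP map
\[
\theta_s: B(\init) \to B(\init \ot \khat), \qquad
T \mapsto (E_{\wh{0}} + sR) T (E_{\wh{0}} + sR)^* + s \chi(T).
\]
By~\eqref{phixy},
$\theta^{x,y}_s := E^{\wh{x}} \theta_s(\cdot) E_{\wh{y}}
= \id + s \phi^{x,y} + O(s^2)$. So, by Euler's formula,
$(\theta^{x,y}_{t/m})^m(a) \to \msgp^{x,y}_t(a)$ for $a \in \Al$.
Given $x_1, \ldots, x_n \in \noise$, the map
$[T_{ij}] \mapsto [\theta_s^{x_i, x_j}(T_{ij})]$ is positive on
$\Mat_n(B(\init))$, as are its powers. Hence
$[a_{ij}] \mapsto [\msgp_t^{x_i, x_j}(a_{ij})]$ is positive on
$\Mat_n(\Al)$.

Now let $f_1, \ldots, f_n \in \Step$. Entrywise multiplication by a
Gram matrix preserves positivity. Using~\eqref{adapted},
and~\eqref{decomp} with a common partition, we conclude that
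\begin{equation}
\label{positive}
\big[ E^{\ep(f_i)} k_t(a_{ij}) E_{\ep(f_j)} \big] \ges 0
\quad \text{for all } [a_{ij}] \in \Mat_n(\Al)_+ .
\end{equation}
A positive matrix stays positive when rows and the matching columns
are repeated. On expanding vectors into simple tensors,
\eqref{positive} therefore gives
\begin{equation}
\label{formCP}
\sum\nolimits_{i,j} \ip{\zeta_i}{k_t(a_{ij}) \zeta_j} \ges 0
\quad \text{for all } [a_{ij}] \in \Mat_n(\Al)_+ \text{ and }
\zeta_1, \ldots, \zeta_n \in \init \aot \Exps.
\end{equation}

Let $\zeta = \sum u_i \ot \ep(f_i)$. By~\eqref{adapted},
\eqref{decomp} and~\eqref{phixy}, the function
$t \mapsto \ip{\zeta}{k_t(1) \zeta}$ is continuous and, away from the
finitely many jumps of the $f_i$, has derivative
\[
\sum\nolimits_{i,j}
\big\langle u_i \ot \ep(f_i), \, k_t(b_{ij}) \, u_j \ot \ep(f_j) \big\rangle,
\quad \text{where }
b_{ij} := E^{\wh{f_i(t)}} \phi(1) E_{\wh{f_j(t)}} \in \Al .
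\]
Since $\phi(1) \les 0$ we have $[b_{ij}] \les 0$, so this derivative
is nonpositive by~\eqref{positive}. Thus, for $0 \les a \les 1$,
\[
0 \les \ip{\zeta}{k_t(a) \zeta} \les \ip{\zeta}{k_t(1) \zeta}
\les \norm{\zeta}^2 .
\]
It follows that every $k_t(a)$ is bounded. By~\eqref{formCP} the map
$k_t$ is CP, and $\norm{k_t} = \norm{k_t(1)} \les 1$. If $\phi(1) = 0$
then the derivative vanishes, and so $k_t(1) = I$.
\end{proof}

\begin{rem}
For such $\phi$ the argument also constructs $k^\phi$. Indeed, as
exponential vectors are linearly independent, \eqref{adapted}
and~\eqref{decomp} define $k_t(a)$ as a sesquilinear form on
$\init \aot \Exps$, and the proof shows that this form is bounded.
\end{rem}

\section{The characterisation theorem}
\label{sec: main}

Only two routine reductions are now needed; they are the same as
in~\cite{LW4}.

\begin{thm}[\cite{LW4}, Theorem~6.4]
\label{main}
Let $\Al$ be any $C^*$-algebra acting nondegenerately on $\init$, and
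$\noise$ any Hilbert space. The map $\phi \mapsto k^\phi$ restricts to
bijections
\begin{align*}
\cpqc_\beta(\Al, \noise) &\to \EQ{cpqc}^\beta(\Al, \noise)
\quad \text{for every } \beta \in \Real, \\
\cpc(\Al, \noise) &\to \EQ{cpc}(\Al, \noise), \\
\cpqc(\Al, \noise) &\to \EQ{cpqc}(\Al, \noise)
\end{align*}
and, when $\Al$ is unital,
$\cpu(\Al, \noise) \to \EQ{cpu}(\Al, \noise)$. Moreover, for each
$\phi \in \cpqc(\Al, \noise)$ there is
$R \in \Al'' \vot \ket{\khat}$ such that $\phi - \psi_R$ is CP.
\end{thm}

\begin{proof}
Let $\delta^\perp$ be the map $a \mapsto a \ot \De^\perp$. Replacing
$\phi$ by $\phi - \beta \delta^\perp$ subtracts $\beta \id$ from each
$\phi^{x,y}$, and so multiplies $k^\phi_t$ by $e^{-\beta t}$. Also
$\psi_R - \beta \delta^\perp = \psi_{R'}$ for
$R' = R - \frac12 \beta E_{\wh{0}}$ and, in the nonunital case,
$(\phi - \beta \delta^\perp)_0 = \phi_\beta - \beta \delta^\perp$.
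This replacement therefore maps $\cpqc_\beta$ onto $\cpc$, and we may
take $\beta = 0$. Since $\phi \mapsto k^\phi$ is injective, for unital
$\Al$ all the assertions follow from Propositions~\ref{necessity}
and~\ref{sufficiency}.

Let $\Al$ be nonunital. If $\phi \in \cpc(\Al, \noise)$ then
$k^{\phi_0}$ is CP and contractive on $\uAl$, by
Proposition~\ref{sufficiency}. Its associated semigroups extend those
of $k^\phi$, so $k^\phi$ is its restriction to $\Al$ and lies in
$\EQ{cpc}(\Al, \noise)$.

Conversely, let $k \in \EQ{cpc}(\Al, \noise)$. The maps
$k'_t: a + \lambda 1 \mapsto k_t(a) + \lambda I$ are CP and unital.
They form a cocycle on $\uAl$ with associated semigroups
\[
a + \lambda 1 \mapsto \msgp^{x,y}_t(a) + \lambda e^{t \ip{x}{y}} 1 .
\]
This cocycle is elementary, because the maps
$a + \lambda 1 \mapsto \lambda$ and $a + \lambda 1 \mapsto a$ are
completely bounded. By Proposition~\ref{necessity}, $k' = k^{\phi'}$,
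where $\phi'(1) = 0$ and $\phi' - \psi_R$ is CP for some $R$ in
$(\uAl)'' \vot \ket{\khat} = \Al'' \vot \ket{\khat}$. The generators
of the above semigroups leave $\Al$ invariant so, by~\eqref{phixy},
$\phi := \phi'|_\Al$ takes values in $\Al \otm B(\khat)$. Then
$\phi_0 = \phi'$, so $\phi \in \cpc(\Al, \noise)$, and $k = k^\phi$.
By injectivity every element of $\cpc(\Al, \noise)$ arises in this
way, which proves the last assertion too.
\end{proof}

\subsection{Norm continuity}

The proof of the theorem is complete. In~\cite{LW4} the
Christensen--Evans theorem is also used to show that the theorem
applies whenever the expectation semigroup is norm continuous. This
too has a direct proof.

\begin{lemma}
\label{norm cb}
If $P: \Al \to \Al$ is a CP contraction then
$\cbnorm{P - \id} \les 4 \norm{P - \id}$.
\end{lemma}

\begin{proof}
Put $\kappa := \norm{P - \id}$. The irreducible representations of
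$\Al$ are jointly faithful, so it suffices to show that
$\cbnorm{\sigma \circ P - \sigma} \les 4 \kappa$ for each such
representation $(\sigma, \Hil)$. Write
$\sigma \circ P = v^* \pi(\cdot) v$ with $v$ a contraction, and extend
$\sigma$ and $\pi$ normally to $\Al^{**}$. The bound
$\norm{v^* \pi(\cdot) v - \sigma} \les \kappa$ persists, and $\sigma$
maps an ideal of $\Al^{**}$ isomorphically onto $B(\Hil)$. Fix a unit
vector $\xi \in \Hil$ and, for $\eta \in \Hil$, let $b_\eta$ be the
element of this ideal with $\sigma(b_\eta) = \ket{\eta} \bra{\xi}$.
Then $\norm{b_\eta} = \norm{\eta}$ and
$a b_\eta = b_{\sigma(a) \eta}$. So $w: \eta \mapsto \pi(b_\eta) v \xi$
is a contraction with $\pi(a) w = w \sigma(a)$, and $c := v^* w$
satisfies
\[
\norm{c \eta - \eta}
= \norm{(v^* \pi(b_\eta) v - \sigma(b_\eta)) \xi} \les \kappa \norm{\eta}.
\]
Hence $\cbnorm{c \sigma(\cdot) c^* - \sigma} \les 2 \kappa$. The map
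$\sigma \circ P - c \sigma(\cdot) c^* = v^* (I - w w^*) \pi(\cdot) v$
is CP, with cb-norm at most
$\norm{v^* v - c c^*} \les \norm{I - c c^*} \les 2 \kappa$. Adding
the two bounds gives the result.
\end{proof}

\begin{cor}
\label{norm cts}
Let $k$ be a CP cocycle on $\Al$ with $\norm{k_t} \les e^{\beta t}$
for all $t$, whose expectation semigroup is norm continuous. Then $k$
is elementary, and so $k = k^\phi$ for a unique
$\phi \in \cpqc_\beta(\Al, \noise)$.
\end{cor}

\begin{proof}
We may take $\beta = 0$. As $t \to 0$, Lemma~\ref{norm cb} gives
$\cbnorm{\msgp^{0,0}_t - \id} \to 0$. Also
$\cbnorm{\msgp^{x,y}_t - \msgp^{0,0}_t} \to 0$, since
$\cbnorm{k_t} \les 1$ and both $\ep(x_{[0,t[})$ and $\ep(y_{[0,t[})$
tend to $\Om$.
\end{proof}

\begin{rems}
(i) A norm-continuous CP semigroup $(e^{t \Lx})_{t \ges 0}$ on $\Al$
is a cocycle with $\noise = \{0\}$, to which Corollary~\ref{norm cts}
applies with $\beta = \norm{\Lx}$. Theorem~\ref{main} then gives
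$\Lx(a) = \chi(a) + ra + ar^*$, with $r \in \Al''$ and
$\chi: \Al \to \Al''$ CP. This is the Christensen--Evans theorem.

(ii) The remarks following Theorem~6.4 of~\cite{LW4} leave open
whether CP elementary cocycles must be quasicontractive. They need not
be. Take $\Al = \Comp^2$ and $\noise = \Comp$, and let $\theta$ be the
CP map $(\lambda, \mu) \mapsto (2\mu, 0)$, so that $\theta^2 = 0$. Put
$k_t(a) := a \ot Q_{0,t} + \theta(a) \ot Q_{1,t}$, where $Q_{n,t}$
projects onto the vectors with exactly $n$ particles in $[0,t[$. Then
$k^{f,g}_t = \exp ( \ip{f_{[0,t[}}{g_{[0,t[}} \, \theta )$, so $k$ is
a CP elementary cocycle, but $\norm{k_t} = 2$ for all $t > 0$.
\end{rems}

\end{document}
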